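# Multivariate Plackett Distributions for Every Correlation Matrix and the Existence of Odds-Ratio Models for Correlated Binary Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Marginal models for correlated binary responses are often specified through marginal probabilities and pairwise odds ratios, because odds ratios, unlike correlations, are not restricted by the probabilities. This freedom holds for two responses only. With three or more, the specification may describe no distribution at all. We prove that a joint distribution exists, for every cluster size and all marginal probabilities, whenever the matrix of Yule's coefficients $(\alpha_{jk}-1)/(\alpha_{jk}+1)$ is positive semidefinite. More strongly, every correlation matrix is the matrix of Yule's coefficients of a copula whose bivariate margins are all Plackett copulas. The copulas are built from correlated Brownian motions on a sphere and are closed under marginalization. In every dimension the condition is necessary up to a factor of two in the log odds ratios, and for three responses we find the exact region. Exchangeable odds ratios exist for all cluster sizes if and only if $\alpha\ge1$, and we give an explicit likelihood for them. The existence theorem covers ordinal responses with global odds ratios. In contrast, an exchangeable structure of local odds ratios exists for all margins and cluster sizes only if it reduces to a binary one.

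## 1 Introduction

Longitudinal and clustered studies with binary outcomes are commonly analyzed with a marginal regression model fitted by generalized estimating equations (GEE) [1]. The analyst models each success probability and adds a model for the association of each pair of responses. Correlations are awkward for this purpose, because their range depends on the probabilities [2]. Pairwise odds ratios avoid this restriction [3, 4]. For that reason Touloumis [5] recently made them the basis of a penalized GEE for separated data, in which fitted probabilities come close to 0 or 1.

The argument for odds ratios is bivariate, however. Take three responses with success probabilities $1/2$ and odds ratios $\alpha_{12}=\alpha_{23}=16$ and $\alpha_{13}=1$. The working covariance matrix is positive definite. Yet the model requires $\Pr(Y_1\ne Y_2)=\Pr(Y_2\ne Y_3)=1/5$ and $\Pr(Y_1\ne Y_3)=1/2$, which is impossible. Positive definiteness can also fail, and is assumed in [5] as condition (C3). In a regression the probabilities move with the covariates while the odds ratios stay fixed. The basic question is therefore which odds ratios are compatible with *all* marginal probabilities.

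Plackett [6] answered this for two responses with a copula whose odds ratio is the same at every pair of cut points, and Dale [7] used it for ordinal regression. Molenberghs and Lesaffre [8] proposed a multivariate version that fixes higher-order odds ratios, but it is not guaranteed to be a proper distribution; see Joe [9, Section 4.8]. The parameters of the related multivariate logistic models [10] are not variation independent [11], and existence is checked numerically at each parameter value [12]. Chaganty and Joe [13] gave conditions for odds ratios to be compatible with a given probability vector, and Fontana, Perrone and Rapallo [14] described the feasible distributions when all probabilities equal $1/2$. The completion of a marginal specification to a full model in [15] requires the specified moments to be attainable. To our knowledge, no condition has been available that guarantees existence for all margins and arbitrary cluster sizes, even for the exchangeable structure.

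We show that an eigenvalue check on the matrix of Yule's coefficients [16] is such a condition. Several ingredients of the proof are known. We use the gradient Brownian flow on the sphere, whose contraction was studied by Baxendale [17], and run it from the infinite past as for iterated random functions [18]. Its two-point law turns out to be the spherical Cauchy law of Kato and McCullagh [19]. A circular analog of this computation appears in work on oscillators driven by partly shared noise [20]. Our contribution is to connect these objects with Plackett's distribution.

The paper has three main results. Theorem 1 constructs a multivariate Plackett copula for every correlation matrix, and so gives an odds-ratio counterpart of the Gaussian copula. Theorem 2 shows in what sense the condition is sharp and solves the trivariate binary problem exactly. Theorem 3 shows that the local odds ratios used in multinomial GEE [21] admit no comparable guarantee.

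Section 2 describes the construction and states the results. Section 3 applies them to common association structures, and Section 4 discusses what remains open. All proofs are in the Supporting Information.

## 2 A Multivariate Plackett Framework for Odds-Ratio Association

### 2.1 Marginal Models and Compatibility

Consider one cluster, with binary responses $Y_1,\dots,Y_n$, success probabilities $\pi_j\in(0,1)$ and pairwise odds ratios $\alpha_{jk}=\alpha_{kj}\in(0,\infty)$. In a regression, $g(\pi_j)=\mathbf x_j^\top\boldsymbol\beta$ for a link function $g$. Yule's coefficient of the pair $(j,k)$ is

$$
q_{jk}=\frac{\alpha_{jk}-1}{\alpha_{jk}+1}.
$$

Let $\mathbf Q(\boldsymbol\alpha)$ be the matrix with these off-diagonal elements and unit diagonal. Powers $\boldsymbol\alpha^c$ are taken elementwise.

For $|q|<1$ and $\alpha=(1+q)/(1-q)$, the Plackett copula is

$$
C_q(u,v)=\frac{f-\sqrt{f^2-4\alpha(\alpha-1)uv}}{2(\alpha-1)},\qquad f=1+(\alpha-1)(u+v),
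\tag{1}
$$

with $C_0(u,v)=uv$. At the endpoints we set $C_1(u,v)=\min(u,v)$ and $C_{-1}(u,v)=\max(u+v-1,0)$. A pair with probabilities $\pi_j,\pi_k$ has odds ratio $\alpha_{jk}$ exactly when $\Pr(Y_j=Y_k=1)=C_{q_{jk}}(\pi_j,\pi_k)$. The working covariance matrix $\mathbf V$ of odds-ratio GEE has diagonal elements $\pi_j(1-\pi_j)$ and off-diagonal elements $C_{q_{jk}}(\pi_j,\pi_k)-\pi_j\pi_k$. We write $\mathbf R$ for the corresponding correlation matrix.

Call $\boldsymbol\alpha$ *compatible* with $\boldsymbol\pi$ if some distribution on $\{0,1\}^n$ has these probabilities and odds ratios. Call it *universally compatible* if this holds for every $\boldsymbol\pi\in(0,1)^n$. For comparison, the only correlation matrix compatible with every $\boldsymbol\pi$ is the identity, because the admissible correlations shrink to zero when $\pi_j\to0$ and $\pi_k=1/2$.

### 2.2 Construction on the Sphere

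Let $\mathbb S$ be the unit sphere in $\mathbb R^3$, and let $W$ be a standard three-dimensional Brownian motion with time running over $(-\infty,0]$. The Itô equation

$$
d\xi_t=(\mathbf I_3-\xi_t\xi_t^\top)\,dW_t-\xi_t\,dt
\tag{2}
$$

defines Brownian motion on $\mathbb S$. Start it from $x\in\mathbb S$ at time $-T$, and write $\xi^{T,x}(W)$ for its position at time 0. Lemma 3 shows that there is a measurable function $\Xi$ of the path $W$, with values in $\mathbb S$, such that

$$
E\,\bigl|\xi^{T,x}(W)-\Xi(W)\bigr|\le 2e^{-T/2}\qquad\text{for all }x\in\mathbb S,\ T\ge0.
\tag{3}
$$

Now let $\mathbf Q$ be an $n\times n$ correlation matrix, that is, a symmetric positive semidefinite matrix with unit diagonal. Write $\mathbf Q=\mathbf L\mathbf L^\top$, take independent copies $B_1,\dots,B_n$ of $W$, and set

$$
W_j=\sum_{l=1}^n L_{jl}B_l,\qquad U_j=\frac{1+\Xi_3(W_j)}{2},
\tag{4}
$$

where $\Xi_3$ is the third coordinate of $\Xi$.

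### 2.3 Existence and Positivity Properties

**Theorem 1.** *Let $\mathbf Q=(q_{jk})$ be any correlation matrix, with smallest and largest eigenvalues $\lambda_-$ and $\lambda_+$, and define $U_1,\dots,U_n$ by (4).*

*(a) Each $U_j$ is uniform on $(0,1)$, and each pair $(U_j,U_k)$ has distribution function $C_{q_{jk}}$.*

*(b) The joint law depends only on $\mathbf Q$, and every subvector has the law attached to the corresponding submatrix. Hence every positive semidefinite kernel with unit diagonal, on any index set, defines a stochastic process with these Plackett pairs.*

*(c) For bounded measurable functions $h_j\ge0$,*

$$
\prod_{j}\bigl\{E\,h_j(U_j)^{\lambda_-}\bigr\}^{1/\lambda_-}\le E\prod_j h_j(U_j)\le\prod_{j}\bigl\{E\,h_j(U_j)^{\lambda_+}\bigr\}^{1/\lambda_+},
\tag{5}
$$

*where the lower bound requires $\lambda_->0$.*

Cutting the $U_j$ at the marginal probabilities gives models for categorical responses.

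**Corollary 1.** *Suppose that $\mathbf Q(\boldsymbol\alpha)$ is positive semidefinite, with extreme eigenvalues $\lambda_-$ and $\lambda_+$.*

*(a) The odds ratios $\boldsymbol\alpha$ are universally compatible. A joint distribution is given by $Y_j=I(U_j\le\pi_j)$.*

*(b) For any ordinal marginal distributions with positive category probabilities, there is a joint distribution in which every global odds ratio of the pair $(j,k)$ equals $\alpha_{jk}$.*

*(c) If $\lambda_->0$, then for every $\boldsymbol\pi$ the eigenvalues of $\mathbf R$ lie in $[\lambda_-,\lambda_+]$, and the distribution in (a) satisfies*

$$
P_0(\mathbf y)^{1/\lambda_-}\le\Pr(\mathbf Y=\mathbf y)\le P_0(\mathbf y)^{1/\lambda_+},\qquad P_0(\mathbf y)=\prod_j\pi_j^{y_j}(1-\pi_j)^{1-y_j}.
$$

*In particular, every response pattern has positive probability.*

#### 2.3.1 How the Construction Operates

The positions $\Xi(W_1),\dots,\Xi(W_n)$ are defined on one probability space, so their compatibility is automatic. What has to be proved is that each pair has the right law. If two Brownian motions have correlation $q$, the inner product $z$ of the two positions is a one-dimensional diffusion, and its stationary density is proportional to

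$$
k_q(z)=\frac{1-q^2}{(1-qz)^2}.
\tag{6}
$$

By Archimedes' theorem, the height of a uniform point on $\mathbb S$ is uniform. Averaging (6) over the longitudes leaves exactly the density of $C_q$. Thus the correlation of the driving noise becomes Yule's coefficient of the responses, whatever the cut points.

#### 2.3.2 Relation to GEE

For any link and any covariates, Corollary 1 provides a full model indexed by the product of $\mathbb R^p$ and the set of positive definite correlation matrices. The regression and association parameters are therefore variation independent. By Theorem 1(b), the model for the observed responses does not change when other occasions are added to the design or removed from it.

Under this model $\mathbf V$ is the true covariance matrix at every $\boldsymbol\beta$, so the working association can be correctly specified however extreme the probabilities are. Part (c) also verifies condition (C3) of [5] on any compact set of odds ratios on which $\mathbf Q(\boldsymbol\alpha)$ is positive definite, provided the probabilities are bounded away from 0 and 1, as they are there.

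### 2.4 Sharpness of the Condition

For $m\ge1$ and $0<t<1$, define

$$
\mathbf Q[m,t]=t\,\mathbf Q\otimes(\mathbf 1_m\mathbf 1_m^\top)+(1-t)\mathbf I_{nm}.
$$

This is the matrix of Yule's coefficients obtained by replicating each response $m$ times and attenuating every association by the factor $t$.

**Theorem 2.**

*(a) If $\boldsymbol\alpha$ is compatible with $\boldsymbol\pi=(1/2,\dots,1/2)$, then $\mathbf Q(\boldsymbol\alpha^{1/2})$ is positive semidefinite. Consequently $\boldsymbol\alpha^{1/2}$ is universally compatible.*

*(b) Let $n=3$ and $d_{jk}=1/(1+\sqrt{\alpha_{jk}})$. Then $\boldsymbol\alpha$ is universally compatible if and only if $d_{12},d_{13},d_{23}$ satisfy the three triangle inequalities and $d_{12}+d_{13}+d_{23}\le2$.*

*(c) For every $c\in(0,1)$ there are odds ratios with $n=3$ that are not universally compatible although $\mathbf Q(\boldsymbol\alpha^c)$ is positive definite.*

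*(d) The matrix $\mathbf Q=\mathbf Q(\boldsymbol\alpha)$ is positive semidefinite if and only if the odds ratios defined by $\mathbf Q[m,t]$ are universally compatible for all $m$ and $t$.*

Corollary 1 and part (a) give, in every dimension,

$$
\mathbf Q(\boldsymbol\alpha)\succeq0\ \Longrightarrow\ \boldsymbol\alpha\text{ is universally compatible}\ \Longrightarrow\ \mathbf Q(\boldsymbol\alpha^{1/2})\succeq0.
\tag{7}
$$

The two outer conditions differ only by a factor of two in the log odds ratios. Part (c) shows that the exponent 1 on the left cannot be lowered. Part (d) shows that the left-hand condition describes exactly the structures that remain valid under replication and attenuation.

### 2.5 Failure of Local Odds-Ratio Parameterizations

For responses with $J$ categories, Touloumis, Agresti and Kateri [21] use local odds ratios. An exchangeable structure of this kind is given by a symmetric $J\times J$ array $\phi$. Each pair of responses has the table

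$$
p(a,b)=r_a\,s_b\exp\{\phi(a,b)\},
$$

where the positive factors $r_a$ and $s_b$ are chosen to match the margins of that pair. For positive margins this table exists and is unique [22]. Adding to $\phi$ a function of $a$ alone or of $b$ alone does not change it.

**Theorem 3.** *The following statements are equivalent.*

*(i) For every cluster size and all positive margins, a joint distribution with these pairwise tables exists.*

*(ii) For every cluster size and all positive margins, the working covariance matrix of the category indicators is positive semidefinite.*

*(iii) Up to functions of $a$ alone and of $b$ alone, $\phi(a,b)=\Gamma\,I(a\in S)\,I(b\in S)$ for some $\Gamma\ge0$ and some set $S$ of categories.*

The only exchangeable local structures that are always valid therefore act through a split of the categories into two groups. In particular, uniform association, $\phi(a,b)=\theta ab$, fails for every $\theta\ne0$ when $J\ge3$. A common global odds ratio $\alpha\ge1$ never fails, by Corollary 1(b).

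### 2.6 An Explicit Exchangeable Model

For a common odds ratio there is a second construction that needs no diffusion. It is a geometric mixture of Baker's order-statistic copulas [23].

**Proposition 1.** *Let $\alpha\ge1$ and $\tau=1-1/\alpha$. Draw $K$ with $\Pr(K=k)=(1-\tau)\tau^k$ for $k\ge0$, and draw $M$ uniformly from $\{0,\dots,K\}$. Given $(K,M)$, let $U_1,U_2,\dots$ be independent $\mathrm{Beta}(M+1,K-M+1)$ variables. Then every pair $(U_j,U_k)$ has the Plackett copula with odds ratio $\alpha$.*

The responses $Y_j=I(U_j\le\pi_j)$ then have the likelihood

$$
\Pr(\mathbf Y=\mathbf y)=\sum_{k=0}^\infty\frac{(1-\tau)\tau^k}{k+1}\sum_{m=0}^k\prod_{j=1}^n b_{km}(\pi_j)^{y_j}\{1-b_{km}(\pi_j)\}^{1-y_j},
\tag{8}
$$

where $b_{km}(\pi)=\Pr\{\mathrm{Binomial}(k+1,\pi)>m\}$. This is a random-effects model with the prescribed marginal regression and with all pairwise marginal odds ratios exactly equal to $\alpha$. We do not claim that its higher-order margins agree with those of (4).

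### 2.7 Practical Workflow

Given specified or estimated odds ratios, compute the smallest eigenvalue $\lambda_-$ of $\mathbf Q(\boldsymbol\alpha)$. If it is nonnegative, the model exists at every value of $\boldsymbol\beta$, and no check is needed during fitting. Otherwise, use Theorem 2(b) when $n=3$, or replace $\mathbf Q$ by $t\mathbf Q+(1-t)\mathbf I_n$ with $0<t<1/(1-\lambda_-)$.

Proposition 1 gives exact simulation in the exchangeable case. For small $n$, one may apply iterative proportional fitting to the two-way tables (1), starting from the uniform table. This converges whenever a distribution with those tables exists [24], which Corollary 1 guarantees. For large $n$, one may run (2) for a finite time $T$. The error bound (3) for each response depends on neither $n$ nor $\mathbf Q$, although it does not include the error of discretizing time.

## 3 Application to Common Association Structures

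Table 1 lists consequences of (7) and Theorem 2(b). The calculations are in Appendix C.5.

**Table 1.** Conditions for universal compatibility.

| Structure | Cluster size | Universally compatible |
|---|---|---|
| Exchangeable | all $n$ | if and only if $\alpha\ge1$ |
| Exchangeable | fixed $n\ge3$ | if $\alpha\ge1-2/n$, and only if $\alpha\ge(1-2/n)^2$ |
| Exchangeable | $n=3$ | if and only if $\alpha\ge1/4$ |
| Nested, with $\alpha_w$ within and $\alpha_b$ between subclusters | all numbers and sizes of subclusters | if and only if $\alpha_w\ge\alpha_b\ge1$ |
| Autoregressive, $q_{jk}=r^{\lvert j-k\rvert}$ | all $n$ | for every $r\in(-1,1)$ |
| Lorelogram [25], $\log\alpha(h)=2\operatorname{artanh}r(h)$ at lag $h$ | any distinct times or locations | for every correlation function with $\lvert r(h)\rvert<1$ at $h\ne0$ |
| Serial [26], $\alpha_{jk}=\alpha^{1/\lvert j-k\rvert}$ with $\alpha\ge1$ | $n=3$ | if and only if $\alpha\le17+12\sqrt2\approx34$ |

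The first and fourth rows show that the usual exchangeable and nested models of alternating logistic regressions [4] exist for clusters of any size. The lorelogram row turns every stationary or spatial correlation model into a valid odds-ratio model. The last row shows that a natural structure written directly on the odds-ratio scale can fail with only three occasions.

The failure in Theorem 3 can also occur in small clusters. Take $J=3$ and uniform association with local odds ratio 9. Let four responses have margins close to $(1/2,1/2,0)$ and a fifth have margins close to $(1/2,0,1/2)$. Let $S_j$ equal 1 for the first category and $-1$ otherwise. In the limit, the first four scores have mutual correlation $1/2$, and each has correlation $4/5$ with the fifth. The working variance of $S_1+\dots+S_4-3.2\,S_5$ then tends to $10-3.2^2=-0.24$.

## 4 Discussion and Future Work

Odds ratios are used in marginal models because they are expected to be free of the marginal probabilities. Theorem 1 shows that this expectation is correct in every dimension when Yule's coefficients form a correlation matrix. The resulting family has one parameter for each pair and is closed under marginalization, as the Gaussian copula is. Its pairwise parameters, however, are exactly the odds ratios that odds-ratio GEE models. Existence of the model does not, of course, imply that it is correctly specified for a given data set.

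Three questions remain. First, positive semidefiniteness is not necessary for a fixed cluster size, as the third row of Table 1 shows, and for $n\ge4$ the exact region is located only within the bounds (7). Second, we have no closed form for the law of (4) when $n\ge3$, and we do not determine when the particular construction of [8] is a proper distribution. Third, Theorem 3 lets the margins vary freely. It would be useful to know which local structures are valid over the smaller set of margins that a given ordinal regression can produce.

## Supporting Information

Throughout, $\sigma$ is the uniform probability measure on $\mathbb S$. We use standard facts about Itô equations with smooth coefficients [27, Chapters IV and V]. Equation (2) has a pathwise unique strong solution, which stays on $\mathbb S$ and is a measurable function of the initial point and the driving path. Two standard Brownian motions $W,W'$ in $\mathbb R^3$ are called *$q$-correlated* if they are jointly Gaussian and their increments over any intervals $A$ and $A'$ have cross-covariance $q\,|A\cap A'|\,\mathbf I_3$.

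### Appendix A. Derivation of the Pairwise Law

#### A.1 From the Sphere to the Plackett Copula

**Lemma 1.** *Let $|q|<1$. Then $k_q(\xi^\top\xi')$ is a probability density with respect to $\sigma\otimes\sigma$. Under this density, $Z=\xi^\top\xi'$ has density $k_q/2$ on $[-1,1]$, and $\bigl((1+\xi_3)/2,(1+\xi_3')/2\bigr)$ has distribution function $C_q$.*

*Proof.* Under $\sigma$, the height is uniform on $[-1,1]$ and is independent of the uniformly distributed longitude. Hence $Z$ is uniform on $[-1,1]$ under $\sigma\otimes\sigma$. Since $\int_{-1}^1k_q(z)\,dz=2$, the first two claims follow.

Write the heights as $a=2u-1$ and $b=2v-1$, and put $s=\{(1-a^2)(1-b^2)\}^{1/2}$. Then $Z=ab+s\cos\omega$, where $\omega$ is the difference of the longitudes. For $A>|B|$,

$$
\frac1{2\pi}\int_0^{2\pi}\frac{d\omega}{(A-B\cos\omega)^2}=\frac{A}{(A^2-B^2)^{3/2}}.
$$

We may take $A=1-qab$ and $B=qs$, because $|ab|+s\le1$. The density of the rescaled heights is therefore

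$$
\frac1{2\pi}\int_0^{2\pi}k_q(ab+s\cos\omega)\,d\omega=\frac{(1-q^2)(1-qab)}{\{(1-qab)^2-q^2s^2\}^{3/2}}.
\tag{9}
$$

On the other hand, differentiating (1) gives the Plackett density

$$
\frac{\alpha\{1+(\alpha-1)(u+v-2uv)\}}{D^{3/2}},\qquad D=1+2(\alpha-1)(u+v-2uv)+(\alpha-1)^2(u-v)^2.
$$

Substitute $\alpha-1=2q/(1-q)$, $u+v-2uv=(1-ab)/2$ and $u-v=(a-b)/2$. The numerator becomes $(1+q)(1-qab)/(1-q)^2$, and

$$
(1-q)^2D=1-q^2-2qab+q^2(a^2+b^2)=(1-qab)^2-q^2s^2.
$$

The Plackett density thus equals (9). $\square$

#### A.2 The Inner Product of Two Solutions

**Lemma 2.** *Let $\xi,\xi'$ solve (2), driven by $q$-correlated Brownian motions $W,W'$, where $|q|\le1$. Suppose that their initial points are independent of the subsequent increments of $(W,W')$. Put $Z_t=\xi_t^\top\xi_t'$. For every $f\in C^2[-1,1]$,*

$$
Ef(Z_t)-Ef(Z_0)=\int_0^tE\,\mathcal L_qf(Z_s)\,ds,
\tag{10}
$$

*where*

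$$
\mathcal L_qf(z)=(1-z^2)(1-qz)f''(z)+\{q(1+z^2)-2z\}f'(z).
$$

*Proof.* We have $\operatorname{tr}\{(\mathbf I_3-\xi\xi^\top)(\mathbf I_3-\xi'\xi'^\top)\}=1+Z^2$. Itô's product rule gives

$$
dZ=(\xi'-Z\xi)^\top dW+(\xi-Z\xi')^\top dW'+\{q(1+Z^2)-2Z\}\,dt.
$$

Both vectors in the martingale part have squared length $1-Z^2$, and their inner product is $-Z(1-Z^2)$. Hence $d\langle Z\rangle=2(1-Z^2)(1-qZ)\,dt$. All coefficients are bounded, so (10) follows from Itô's formula. $\square$

#### A.3 The Limit from the Infinite Past

**Lemma 3.** *There is a measurable function $\Xi$ satisfying (3). For each orthogonal matrix $\mathbf O$, $\Xi(\mathbf OW)=\mathbf O\,\Xi(W)$ almost surely. In particular, $\Xi(W)$ has law $\sigma$.*

*Proof.* Consider two solutions driven by the same Brownian motion, so that $q=1$. For $\varepsilon>0$ let $f_\varepsilon(z)=(1-z+\varepsilon)^{1/2}$. Then

$$
\mathcal L_1f_\varepsilon(z)=-(1-z)^2\left\{\frac{1+z}{4(1-z+\varepsilon)^{3/2}}+\frac1{2(1-z+\varepsilon)^{1/2}}\right\}.
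$$

These functions are uniformly bounded on $[-1,1]$. As $\varepsilon\to0$ they converge pointwise to $-(3-z)(1-z)^{1/2}/4$.

Apply (10) and let $\varepsilon\to0$. The function $m(t)=E(1-Z_t)^{1/2}$ is then absolutely continuous, and $m'\le-m/2$ because $(3-z)/4\ge1/2$. Since $|\xi-\xi'|^2=2(1-Z)$, we obtain

$$
E|\xi_t-\xi_t'|\le e^{-t/2}E|\xi_0-\xi_0'|\le2e^{-t/2}.
\tag{11}
$$

Let $T'\ge T$. The solution started from $x'$ at time $-T'$ has a position at time $-T$ that is independent of the later increments of $W$. Hence (11) gives

$$
E\,\bigl|\xi^{T,x}(W)-\xi^{T',x'}(W)\bigr|\le2e^{-T/2}.
\tag{12}
$$

For a fixed starting point, the differences at consecutive integers $T$ have summable expectations. The positions therefore converge almost surely along the integers to a measurable limit $\Xi(W)\in\mathbb S$. Letting $T'\to\infty$ in (12) proves (3).

If $\xi$ solves (2) driven by $W$, then $\mathbf O\xi$ solves (2) driven by $\mathbf OW$. Thus $\xi^{T,\mathbf Ox}(\mathbf OW)=\mathbf O\,\xi^{T,x}(W)$ almost surely, and (3) gives $\Xi(\mathbf OW)=\mathbf O\,\Xi(W)$. Since $\mathbf OW$ has the same law as $W$, the law of $\Xi(W)$ is orthogonally invariant and equals $\sigma$. $\square$

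#### A.4 Identification of the Two-Point Law

**Lemma 4.** *If $W,W'$ are $q$-correlated and $|q|<1$, then $(\Xi(W),\Xi(W'))$ has density $k_q(\xi^\top\xi')$ with respect to $\sigma\otimes\sigma$.*

*Proof.* Direct differentiation shows that

$$
\mathcal L_qf(z)=(1-qz)^2\,\frac{d}{dz}\left\{\frac{1-z^2}{1-qz}\,f'(z)\right\}.
\tag{13}
$$

Let $h$ be a polynomial with $\int_{-1}^1h(z)k_q(z)\,dz=0$, and put

$$
H(z)=\int_{-1}^z\frac{h(y)}{(1-qy)^2}\,dy.
$$

The function $H$ is analytic near $[-1,1]$ and vanishes at both endpoints. Hence $f'(z)=(1-qz)H(z)/(1-z^2)$ defines a smooth function $f$ on $[-1,1]$. By (13), $\mathcal L_qf=h$.

Start the two solutions of Lemma 2 from a fixed point $x$. By (10),

$$
\left|\frac1T\int_0^TE\,h(Z_t)\,dt\right|\le\frac{2\sup|f|}{T}\longrightarrow0.
$$

Shifting time shows that $Z_t$ has the law of $\xi^{t,x}(W)^\top\xi^{t,x}(W')$. By (3), $Eh(Z_t)\to Eh(Z_\infty)$, where $Z_\infty=\Xi(W)^\top\Xi(W')$. Hence $Eh(Z_\infty)=0$.

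This holds for every polynomial centered under $k_q/2$. So $Z_\infty$ has the same moments as that density, and therefore has that density, because its range is bounded.

Finally, $(\mathbf OW,\mathbf OW')$ has the law of $(W,W')$. By Lemma 3, the law of $(\Xi(W),\Xi(W'))$ is invariant when the same orthogonal matrix is applied to both points. The orthogonal group acts transitively on pairs with a given inner product, so an invariant law is determined by the law of the inner product. The density $k_q(\xi^\top\xi')$ is also invariant, and by Lemma 1 it gives the same law for the inner product. $\square$

### Appendix B. Existence and Positivity

#### B.1 Proof of Theorem 1

(a) Each $W_j$ in (4) is a standard Brownian motion, and $W_j,W_k$ are $q_{jk}$-correlated. Lemma 3 shows that $U_j$ is uniform. If $|q_{jk}|<1$, the claim follows from Lemmas 4 and 1. If $q_{jk}=1$, then $W_k=W_j$ and $U_k=U_j$. If $q_{jk}=-1$, then $W_k=-W_j$, and Lemma 3 with $\mathbf O=-\mathbf I_3$ gives $U_k=1-U_j$. These are the copulas $C_1$ and $C_{-1}$.

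(b) The law of any subcollection of the Gaussian processes $W_j$ is determined by the corresponding submatrix of $\mathbf Q$, and $U_j$ is a fixed function of $W_j$. The statement about arbitrary index sets follows from Kolmogorov's extension theorem.

(c) We use the following case of Theorem 1 of Chen, Dafnis and Paouris [28]. Let $G_1,\dots,G_n$ be standard Gaussian vectors in $\mathbb R^m$ that are jointly Gaussian with covariance matrix $\mathbf T$. Let $f_j\ge0$ be measurable and $\lambda>0$. If $\mathbf T\preceq\lambda\mathbf I$, then

$$
E\prod_jf_j(G_j)\le\prod_j\{Ef_j(G_j)^\lambda\}^{1/\lambda}.
$$

If $\mathbf T\succeq\lambda\mathbf I$, the reverse inequality holds.

Fix an orthonormal basis of $L^2((-\infty,0];\mathbb R^3)$. Let $G_j^{(m)}$ collect the Wiener integrals of the first $m$ basis functions with respect to $W_j$. These vectors have joint covariance $\mathbf Q\otimes\mathbf I_m$, whose extreme eigenvalues are $\lambda_-$ and $\lambda_+$. Apply the two inequalities to the conditional expectations $E\{h_j(U_j)\mid G_j^{(m)}\}$. As $m\to\infty$, these converge boundedly and almost surely to $h_j(U_j)$, by martingale convergence. This proves (5). $\square$

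#### B.2 Proof of Corollary 1

For (a), Theorem 1 gives $\Pr(Y_j=1)=\pi_j$ and $\Pr(Y_j=Y_k=1)=C_{q_{jk}}(\pi_j,\pi_k)$.

For (b), define $Y_j$ by cutting $U_j$ at the cumulative probabilities of the $j$th margin. Every event $\{Y_j\le a\}$ has the form $\{U_j\le u\}$, so the same calculation applies to every pair of cut points.

For (c), the bounds on $\Pr(\mathbf Y=\mathbf y)$ are (5) with $h_j(U_j)=I(Y_j=y_j)$. Next take $\mathbf x\in\mathbb R^n$ and

$$
h_j(U_j)=\exp\left\{\varepsilon x_j\frac{Y_j-\pi_j}{\sqrt{\pi_j(1-\pi_j)}}\right\}.
$$

Taking logarithms in (5) and comparing the terms of order $\varepsilon^2$ as $\varepsilon\to0$ gives $\lambda_-|\mathbf x|^2\le\mathbf x^\top\mathbf R\mathbf x\le\lambda_+|\mathbf x|^2$. $\square$

### Appendix C. Proof of Theorem 2

#### C.1 Uniform Margins

When $\pi_j=\pi_k=1/2$, the pairwise table has diagonal cells $(1-d_{jk})/2$ and off-diagonal cells $d_{jk}/2$, where $d_{jk}=1/(1+\sqrt{\alpha_{jk}})$. The correlation is therefore

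$$
1-2d_{jk}=\frac{\sqrt{\alpha_{jk}}-1}{\sqrt{\alpha_{jk}}+1}=\upsilon(q_{jk}),\qquad\upsilon(q)=\frac{q}{1+\sqrt{1-q^2}}.
\tag{14}
$$

If a joint distribution exists, $\mathbf Q(\boldsymbol\alpha^{1/2})$ is its correlation matrix. Together with Corollary 1, this proves (a).

#### C.2 Three Responses

The four inequalities in (b) can be written as

$$
1+\sum_{j<k}s_js_k(1-2d_{jk})\ge0\qquad\text{for all }\mathbf s\in\{-1,1\}^3.
\tag{15}
$$

Put $S_j=2Y_j-1$. At uniform margins, the left side of (15) equals $4\Pr(\mathbf S=\pm\mathbf s)$. Hence (15) is necessary.

For sufficiency, fix any $\boldsymbol\pi$. Let $\mu_j$ and $m_{jk}$ be the values of $ES_j$ and $ES_jS_k$ in the pairwise tables. For every real $t$, the signed measure

$$
p_t(\mathbf s)=\frac18\Bigl(1+\sum_j\mu_js_j+\sum_{j<k}m_{jk}s_js_k+t\,s_1s_2s_3\Bigr)
$$

has these tables as its two-way margins.

Four of its cells increase with $t$ and four decrease, all at the same rate. So some $t$ makes every cell nonnegative if and only if each increasing cell and each decreasing cell have a nonnegative sum. Two such cells differ in one coordinate or in all three. In the first case their sum is a cell of a pairwise table and is positive. We thus recover the classical condition for fixed margins [9, 13]:

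$$
1+\sum_{j<k}s_js_km_{jk}\ge0\qquad\text{for all }\mathbf s\in\{-1,1\}^3.
\tag{16}
$$

Suppose that (16) fails. Recoding $Y_j$ as $1-Y_j$ changes the signs of $m_{jk}$ and $1-2d_{jk}$ for $k\ne j$. We may therefore assume that $1+m_{12}+m_{13}+m_{23}<0$, and it suffices to show that $d_{12}+d_{13}+d_{23}>2$.

Multiply all three odds ratios by $\kappa\ge1$, keeping $\boldsymbol\pi$ fixed. The quantity $1+\sum m_{jk}$ is continuous in $\kappa$. As $\kappa\to\infty$ it tends to its value for comonotone responses, which is $4(\min_j\pi_j+1-\max_j\pi_j)>0$. Hence it vanishes at some $\kappa>1$.

At that $\kappa$, the cells $(1,1,1)$ and $(-1,-1,-1)$ of $p_t$ sum to zero, and we choose $t$ so that both vanish. Each of the other six cells differs in one coordinate from one of these two. It therefore equals a cell of a pairwise table and is positive.

In this distribution, let $x_j$ be the probability that $Y_j$ alone equals 1, and let $y_j$ be the probability that $Y_j$ alone equals 0. Put $w_j=\sqrt{x_jy_j}$. By the Cauchy–Schwarz inequality,

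$$
\alpha_{12}<\kappa\alpha_{12}=\frac{x_3y_3}{(x_1+y_2)(y_1+x_2)}\le\frac{w_3^2}{(w_1+w_2)^2}.
$$

Thus $d_{12}>(w_1+w_2)/(w_1+w_2+w_3)$. Adding the corresponding inequalities for the other two pairs gives $d_{12}+d_{13}+d_{23}>2$. This proves (b).

#### C.3 The Exponent

Choose $\boldsymbol\alpha$ so that $\mathbf Q(\boldsymbol\alpha^c)$ is the Gram matrix of three unit vectors in a plane at angles $-\varepsilon$, $0$ and $\varepsilon$. Then

$$
\alpha_{12}^c=\alpha_{23}^c=\cot^2(\varepsilon/2),\qquad\alpha_{13}^c=\cot^2\varepsilon.
$$

As $\varepsilon\to0$, the ratio $d_{13}/(d_{12}+d_{23})$ tends to $2^{1/c-1}>1$. So a triangle inequality fails strictly for small $\varepsilon$. It still fails after the Gram matrix is shrunk slightly toward the identity, which makes that matrix positive definite. This proves (c).

#### C.4 Replication and Attenuation

If $\mathbf Q$ is positive semidefinite, so is $\mathbf Q[m,t]$, and Corollary 1 applies.

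Conversely, suppose that $\mathbf Q[m,t]$ is compatible with uniform margins. Let $\bar S_j$ be the average of the $\pm1$ scores of the $m$ replicates of response $j$. By (14), with $q_{jj}=1$,

$$
0\le\operatorname{var}\Bigl(\sum_jx_j\bar S_j\Bigr)=\sum_{j,k}x_jx_k\,\upsilon(tq_{jk})+\frac{1-\upsilon(t)}{m}|\mathbf x|^2.
$$

Let $m\to\infty$, divide by $t$, and let $t\to0$. Since $\upsilon'(0)=1/2$, we obtain $\mathbf x^\top\mathbf Q\mathbf x\ge0$. This proves (d). $\square$

#### C.5 Calculations for Table 1

An exchangeable matrix with off-diagonal element $q$ is positive semidefinite if and only if $q\ge-1/(n-1)$, that is, $\alpha\ge1-2/n$. Applying this to both sides of (7) gives the first two rows. For $n=3$, the only binding inequality in Theorem 2(b) is $3/(1+\sqrt\alpha)\le2$.

A nested matrix with elements $q_w$ and $q_b$ is positive semidefinite for all numbers and sizes of subclusters if and only if $q_w\ge q_b\ge0$. This condition is the same for $\boldsymbol\alpha$ and $\boldsymbol\alpha^{1/2}$, so (7) gives the fourth row.

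In the autoregressive and lorelogram rows, $\mathbf Q$ is a correlation matrix by construction. For the serial structure, put $x=\alpha^{1/4}\ge1$. The only binding inequality is $1/(1+x)\le2/(1+x^2)$, which is equivalent to $x\le1+\sqrt2$.

### Appendix D. Proof of Theorem 3

Statement (i) clearly implies (ii).

Suppose that (iii) holds. Use Corollary 1 to generate the indicators $I(Y_j\in S)$ with common odds ratio $e^\Gamma$. Given these indicators, draw each $Y_j$ independently from its marginal distribution conditioned on $S$ or on its complement. Every pairwise table then has the required form, which proves (i). If $S$ is empty or contains every category, independent responses suffice.

It remains to show that (ii) implies (iii). Identify an ordered pair $e=(a,a')$ of distinct categories with the difference of the corresponding coordinate vectors in $\mathbb R^J$. For $f=(b,b')$ define

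$$
\psi(e,f)=\tfrac14\{\phi(a,b)+\phi(a',b')-\phi(a,b')-\phi(a',b)\},\qquad T(e,f)=\tanh\psi(e,f).
$$

Thus $\psi$ is the restriction of a symmetric bilinear form.

*Step 1: the matrix $T$ is positive semidefinite.* For each $e=(a,a')$, take $m$ responses whose positive margins tend to the distribution with mass $1/2$ at each of $a$ and $a'$. Give them the score $I(Y=a)-I(Y=a')$.

Consider two distinct responses of types $e$ and $f$. Any limit point of their table is a $2\times2$ table with uniform margins that satisfies

$$
p(a,b)\,p(a',b')=e^{4\psi(e,f)}\,p(a,b')\,p(a',b).
$$

By (14), the covariance of their scores tends to $T(e,f)$. Each variance tends to 1.

Now average the $m$ scores of each type. By (ii), the limiting covariance matrix of these averages is positive semidefinite. It equals $T$ plus the diagonal matrix with elements $\{1-T(e,e)\}/m$. Letting $m\to\infty$ proves the claim.

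It follows that

$$
\psi(e,e)\ge0,\qquad|\psi(e,f)|\le\max\{\psi(e,e),\psi(f,f)\},
\tag{17}
$$

and that $\psi(f,f)=0$ implies $\psi(f,\cdot)=0$.

*Step 2: a restriction on three categories.* Choose $e=(a,c)$ to maximize $\psi(e,e)$, and call the maximum $\Psi$. If $\Psi=0$, then $\psi$ vanishes and (iii) holds with $\Gamma=0$.

Suppose that $\Psi>0$. For any other category $b$, put $f=(a,b)$ and $g=(b,c)$, so that $e=f+g$. The numbers $\psi(e,f)$ and $\psi(e,g)$ sum to $\Psi$, and by (17) neither exceeds $\Psi$. Both are therefore nonnegative. We claim that one of them is zero.

Suppose that both are positive, and write

$$
x=T(e,f),\quad y=T(e,g),\quad r=T(f,g),\quad A=T(f,f),\quad B=T(g,g).
$$

Bilinearity of $\psi$ and the addition formula for $\tanh$ give

$$
A+r=x(1+Ar),\qquad B+r=y(1+Br),\qquad T(e,e)=\frac{x+y}{1+xy}.
$$

Since $T$ is positive semidefinite, the Cauchy–Schwarz inequality gives $(x+y)^2\le T(e,e)(A+B+2r)$. Substituting the three identities yields

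$$
xy(x+y)\le r(xA+yB).
\tag{18}
$$

The left side is positive and $A,B\ge0$, so $r>0$. Now $\psi(e,f)=\psi(f,f)+\psi(f,g)$ gives $A<x$ and $r\le x$. In the same way, $B<y$ and $r\le y$. Hence $rA<xy$ and $rB<xy$, which contradicts (18).

*Step 3: the categories form two groups.* Suppose that $\psi(e,f)=0$, so that $\psi(e,g)=\Psi$. The inequality $T(e,g)^2\le T(e,e)T(g,g)$ and the maximality of $\Psi$ give $\psi(g,g)=\Psi$. Hence

$$
\psi(f,f)=\psi(e-g,e-g)=0,
$$

and so $\psi(f,\cdot)=0$. Symmetrically, $\psi(e,g)=0$ implies $\psi(g,\cdot)=0$.

Let $S$ consist of $a$ and all categories $b$ of the first kind. Every pair $(b,b')$ then differs from $\{I(b\in S)-I(b'\in S)\}\,e$ by a vector that is orthogonal under $\psi$ to every pair. Therefore $\phi$ has the same log odds ratios as the array in (iii) with $\Gamma=4\Psi$. Two arrays with the same log odds ratios differ only by a function of the row plus a function of the column. This proves (iii). $\square$

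### Appendix E. Proof of Proposition 1

Put $x=uv$ and $y=(1-u)(1-v)$. The $\mathrm{Beta}(m+1,k-m+1)$ density is $(k+1)\binom km u^m(1-u)^{k-m}$. Hence the density of a pair is

$$
(1-\tau)\sum_{k\ge0}(k+1)\tau^k\sum_{m=0}^k\binom km^2x^my^{k-m}.
$$

By Parseval's identity, the inner sum is the average of $|\sqrt x+\sqrt y\,e^{i\omega}|^{2k}$ over $\omega\in[0,2\pi]$. In the notation of Lemma 1,

$$
|\sqrt x+\sqrt y\,e^{i\omega}|^2=\frac{1+z}{2},\qquad z=ab+s\cos\omega\in[-1,1].
$$

All terms are nonnegative, so we may sum before averaging. With $q=(\alpha-1)/(\alpha+1)$ we have $\tau=2q/(1+q)$, and

$$
(1-\tau)\sum_{k\ge0}(k+1)\left\{\frac{\tau(1+z)}2\right\}^k=\frac{1-\tau}{\{1-\tau(1+z)/2\}^2}=k_q(z).
$$

By (9), the average over $\omega$ is the density of $C_q$.

Formula (8) follows by conditioning on $(K,M)$, since a $\mathrm{Beta}(m+1,k-m+1)$ variable has the law of the $(m+1)$th smallest of $k+1$ independent uniform variables. $\square$
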